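\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Bd}{\mathrm{bd}\,}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\R}{\mathbb{R}}

\title{A Short Homeomorphism Proof for\\ Restricted Delaunay Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The restricted Delaunay triangulation of a dense enough sample of a smooth,
closed surface $\Sigma \subset \R^3$ is homeomorphic to $\Sigma$.
Shewchuk proved this for $0.3245$-samples and $0.4132$-Voronoi samples, and
Khoury proved it for $0.634$-samples.
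We give a short proof for every $\epsilon$-sample with
$\epsilon < \sqrt{2 - \sqrt{2}} \approx 0.765$,
which implies all three results.
One inequality about two disjoint balls shows that
the restricted Voronoi cells are connected surfaces.
The nearest-point map then shows that
cells with a common point have a contractible union, and
the closed ball property follows by computing Euler characteristics.
The proof never estimates the normal of a triangle.
With a few more lines, it also covers $0.786$-Voronoi samples.
\end{abstract}

\section{Introduction}
\label{intro}

Given a smooth, closed surface $\Sigma \subset \R^3$ and
a finite set $V \subset \Sigma$ of \emph{sites},
the \emph{restricted Delaunay triangulation} (RDT) keeps
those Delaunay faces of $V$ whose dual Voronoi faces meet $\Sigma$.
Many guarantees for surface reconstruction and surface meshing rest on
one theorem: if $V$ is dense enough, the RDT is homeomorphic to $\Sigma$.

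Density is usually measured by a parameter $\epsilon$,
with larger values allowing sparser samples.
(Section~\ref{defs} has the definitions.)
The theorem goes back to Amenta and Bern~\cite{amenta99}.
Dey~\cite{dey07} proves it for $0.18$-samples, and
Cheng, Dey, and Shewchuk~\cite{cheng12} for $0.09$-Voronoi samples.
Shewchuk~\cite{shewchuk26} raises these constants to $0.3245$ and $0.4132$, and
Khoury~\cite{khoury26} has since raised the first to $0.634$.

The two recent proofs share a plan with three stages.
They show that each restricted Voronoi cell is a disk by
parametrizing it radially.
They show that a Voronoi edge meets $\Sigma$ at most once by
comparing triangle normals with surface normals.
Finally, they use further comparisons of normals to show that
a Voronoi polygon meets $\Sigma$ in at most one arc.
These comparisons limit the constants.
Shewchuk obtains them from a Normal Variation Lemma,
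a Triangle Normal Lemma, and numerical case analyses.
Khoury obtains them by tracking the rotation of chords of
a spherical section of $\Sigma$,
which leads to a rational inequality in three variables.

This paper shows that neither the comparisons nor
the radial parametrization is needed.
We prove only that the cells are connected and that
$\Sigma$ crosses the Voronoi faces transversally.
The rest is topology.
If several restricted cells share a point,
the union of their convex hulls is star-shaped.
The nearest-point map sends that union back to $\Sigma$ and
misses every other site, and
it follows that the union of the cells is contractible.
Applied to one, two, and three cells,
this observation replaces the three stages.

The result, Theorem~\ref{thm:main}, holds for $0.765$-samples.
A $0.4132$-Voronoi sample is a $0.705$-sample, so
one argument proves both of Shewchuk's homeomorphism theorems and Khoury's.
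It uses no lemma from either paper,
only the four classical facts listed in Section~\ref{defs}.
Section~\ref{extra}, which is not needed for these results,
extends the theorem to $0.786$-Voronoi samples and
recovers Shewchuk's star-shaped property for surfaces.
We do not know whether either constant is tight.

Our constant exceeds $0.72$, although Bjerkevik~\cite{bjerkevik22} shows that
two surfaces with different topologies can have a $0.72$-sample in common.
There is no conflict.
As Khoury notes, that example limits reconstruction from $V$ alone,
whereas the RDT depends on $\Sigma$ too.

Several ingredients come from earlier work.
The idea of intersecting a tangent plane with a site's normal line and
walking toward the intersection point is
Shewchuk's~\cite[Lemmas~1--4]{shewchuk26}.
The balls in our Lemma~\ref{lem:tangent} come from
Khoury and Shewchuk~\cite{khoury19}, and the bound on their radii and
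the disjointness inequality appear in
Khoury~\cite[Lemmas~3.2 and~3.3]{khoury26}.
He uses them to bound normal variation, and obtains disk cells for
$\epsilon \leq 2/3$; we gain by applying them directly to the tangent plane.
Amenta, Choi, Dey, and Leekha~\cite{amenta02} exploit
the behavior of the nearest-point map at the sites, and
Bjerkevik~\cite{bjerkevik22} analyzes curves by
projecting connected sets whose images miss the sites.
Dyer, Zhang, and M\"{o}ller~\cite{dyer07,dyer08} use topological arguments to
deduce parts of the closed ball property from others,
for intrinsic Voronoi diagrams.
To our knowledge, the retraction of Lemma~\ref{lem:union} and
its use to obtain the whole closed ball property are new.

\section{Definitions and four classical facts}
\label{defs}

Write $|pq|$ for the distance between two points and
$B(p, r)$ for the open ball with center $p$ and radius~$r$.
Let $\Sigma \subset \R^3$ be a compact surface without boundary,
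not necessarily connected.
Its \emph{medial axis} $M$ is the closure of the set of points that have
two or more nearest points on $\Sigma$.
The \emph{local feature size} $\lfs(x)$ is the distance from $x$ to $M$.
As in \cite{khoury26,shewchuk26}, we assume that $\Sigma$ is \emph{smooth},
meaning that $\inf_{x \in \Sigma} \lfs(x) > 0$.
Such a surface is continuously differentiable~\cite{lieutier24}.
A point off $\Sigma$ is \emph{inside} if
an odd number of components of $\Sigma$ enclose it, and
\emph{outside} otherwise.
For $x \in \Sigma$, let $T_x\Sigma$ and $N_x\Sigma$ be
the tangent plane and the normal line through $x$, and
let $n_x$ be the unit normal that points outside.

Let $V \subset \Sigma$ be finite and nonempty.
The \emph{Voronoi cell} $\Vor\,v$ consists of the points of $\R^3$ that have
$v$ as a nearest site, and
the \emph{restricted Voronoi cell} is $C_v = \Sigma \cap \Vor\,v$.
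A \emph{Voronoi face} $F$ is a nonempty intersection of Voronoi cells.
It is a vertex, an edge, a polygon, or a cell, possibly unbounded, and
$\Bd F$ denotes its relative boundary.
Its dual Delaunay face is the convex hull of the sites whose cells include $F$.
The duals of the faces that meet $\Sigma$ form the complex $\Del|_\Sigma V$,
and their union is written $|\Del|_\Sigma V|$.
We allow cocircular sites, so this complex may contain polygons.
Triangulating them does not change the union.

The set $V$ is an \emph{$\epsilon$-sample} if
$|vx| \leq \epsilon \, \lfs(x)$ for all $v \in V$ and $x \in C_v$;
that is, every $x \in \Sigma$ has a site within distance $\epsilon \, \lfs(x)$.
It is an \emph{$\epsilon$-Voronoi sample} if
$|vx| \leq \epsilon \, \lfs(v)$ for all $v \in V$ and $x \in C_v$.

We use two facts about nearest points, both from
Federer~\cite[Theorem~4.8]{federer59}, and two facts from topology.

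\begin{enumerate}
\item[(F1)]
The map $\pi : \R^3 \setminus M \to \Sigma$ that sends a point to
its nearest point on $\Sigma$ is continuous.

\item[(F2)]
Let $p \in \Sigma$ and $q = p + s n_p$.
If the segment $pq$ avoids $M$, then $\pi(q) = p$.
Consequently, if $pq$ avoids $M$ except perhaps at $q$, then
the ball $B(q, |s|)$ is \emph{empty}, meaning disjoint from $\Sigma$.
It lies outside if $s > 0$ and inside if $s < 0$.

\item[(F3)]
(Classification of surfaces~\cite[Chapter~1]{massey67}.)
Every compact, connected surface, with or without boundary,
is obtained from a convex polygon by gluing some of its sides in pairs.
The unglued sides form the boundary, and
any chosen interior point of the surface can be placed
in the interior of the polygon.
The only such surface that is contractible is the closed disk.

\item[(F4)]
(Topological Ball Theorem of Edelsbrunner and Shah~\cite{edelsbrunner97}.)
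Suppose that for every Voronoi face $F$ that meets $\Sigma$,
the set $\Sigma \cap F$ is a topological closed ball of dimension $\dim F - 1$
(the \emph{closed ball property}) whose boundary is $\Sigma \cap \Bd F$.
Then $|\Del|_\Sigma V|$ is homeomorphic to~$\Sigma$.
\end{enumerate}

Fact (F4) does not need the sites to be in general position
(see also \cite[Proposition~2.1]{khoury26}).
Its hypothesis makes the sets $\Sigma \cap F$ a regular cell complex whose
face poset is that of $\Del|_\Sigma V$ reversed.
A finite regular cell complex is homeomorphic to
the simplicial complex of chains in its face
poset~\cite[Section~4.7]{bjorner99}, and
reversing a poset does not change its chains.

In Sections~\ref{cells} and~\ref{unions} we assume that
no Voronoi vertex lies on $\Sigma$ and that $V$ is an $\epsilon$-sample with
\[
\epsilon < \alpha = \sqrt{2 - \sqrt{2}} \approx 0.765367.
\]

\section{Tangent planes cross nearby normal lines}
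\label{tangent}

The following lemma is the only place where the value of $\alpha$ matters.

\begin{lemma}
\label{lem:tangent}
Let $v, x \in \Sigma$ satisfy $|vx| < \alpha \, \lfs(x)$.
Then $T_x\Sigma$ meets $N_v\Sigma$ in a single point $t$, and $\pi(t) = v$.
\end{lemma}

\begin{proof}
Scale so that $\lfs(x) = 1$, and let $r = |vx|$.
The line $N_v\Sigma$ meets the unit sphere centered at $x$ in two points
$c = v + a n_v$ and $c' = v - a' n_v$, with $a, a' > 0$.
By the intersecting chords theorem, $aa' = 1 - r^2$.
Since $B(x, 1)$ avoids $M$, (F2) shows that
the balls $B(c, a)$, $B(c', a')$, and $B(x \pm n_x, 1)$ are empty.
In particular $x \notin B(c', a')$, so $a' \leq 1$ and
$a \geq 1 - r^2 > \sqrt{2} - 1$.

The ball $B(c, a)$ is outside and $B(x - n_x, 1)$ is inside, so
they are disjoint. Hence
\[
2 < (a + 1)^2 \leq \| c - x + n_x \|^2 = 2 + 2 \, n_x \cdot (c - x).
\]
Together with the same argument with inside and outside exchanged, this gives
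\begin{equation}
\label{eq:sides}
n_x \cdot (c - x) > 0 > n_x \cdot (c' - x).
\end{equation}
So $T_x\Sigma$ crosses $N_v\Sigma$ at a single point $t$,
strictly between $c$ and $c'$.
The segment $vt$ avoids $M$, so $\pi(t) = v$ by~(F2).
\end{proof}

\section{Restricted Voronoi cells are connected surfaces}
\label{cells}

Lemma~\ref{lem:tangent} applies to every site $v$ and every $x \in C_v$.
As $\pi(t) = v$, the point $t$ is
strictly closer to $v$ than to any other site.
Thus \emph{the tangent plane at every point of $C_v$ meets
the interior of $\Vor\,v$}.
This has two consequences.

\begin{lemma}
\label{lem:connected}
Every restricted Voronoi cell $C_v$ is connected.
\end{lemma}

\begin{proof}
We show that every component $K$ of $C_v$ contains $v$.
As $K$ is compact, it has a point $x$ whose distance $\delta$ from $N_v\Sigma$
is least.
Take $t$ from Lemma~\ref{lem:tangent}.
The vector $t - x$ is tangent to $\Sigma$ at $x$, so
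there is a curve on $\Sigma$ of the form $\gamma(s) = (1 - s) x + s t + o(s)$.

For each site $w \neq v$, the affine function $p \mapsto |pw|^2 - |pv|^2$ is
nonnegative at $x$ and positive at $t$, hence
positive at $\gamma(s)$ for all small $s > 0$.
So $\gamma$ initially stays in $C_v$, and therefore in $K$.
But the distance from $\gamma(s)$ to $N_v\Sigma$ is $(1 - s) \delta + o(s)$,
so minimality forces $\delta = 0$.
Then $x$ lies on both $T_x\Sigma$ and $N_v\Sigma$, so
$x = t$ and $x = \pi(x) = v$.
\end{proof}

\begin{lemma}
\label{lem:manifold}
If a Voronoi face $F$ meets $\Sigma$, then $\Sigma \cap F$ is
a compact manifold of dimension $\dim F - 1$ whose boundary is
$\Sigma \cap \Bd F$.
\end{lemma}

\begin{proof}
Compactness is clear, and the rest is a local claim.
Consider a point $x \in \Sigma$ and
the Voronoi face $E$ that has $x$ in its relative interior.
By assumption, $E$ is not a vertex, and
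if $E$ is a cell there is nothing to check.
Near $x$, the Voronoi diagram of $V$ agrees with
the Voronoi diagram of the sites nearest $x$.
The latter consists of two halfspaces if $E$ is a polygon, and of
three or more wedges around the line through $E$ if $E$ is an edge.

By Lemma~\ref{lem:tangent},
$T_x\Sigma$ meets the interior of each of these halfspaces or wedges.
A plane that includes $E$ meets the interior of neither halfspace, and
the interiors of at most two wedges.
So $T_x\Sigma$ does not include $E$; that is,
$\Sigma$ crosses $E$ transversally at $x$.

If $E$ is a polygon, the implicit function theorem shows that
$E$ cuts a neighborhood of $x$ in $\Sigma$ along an arc into two half-disks.
If $E$ is an edge, the inverse function theorem shows that
projection parallel to $E$ maps a neighborhood of $x$ in $\Sigma$
homeomorphically to a planar disk.
There the cells appear as sectors, the polygons as radii, and
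$E$ as the center.
In both cases, the claim holds near $x$ for every face $F$ that contains $x$.
\end{proof}

By Lemmas~\ref{lem:connected} and~\ref{lem:manifold},
each $C_v$ is a compact, connected surface that has $v$ in its interior and
meets the other cells only along its boundary.
Use (F3) to present $C_v$ as a glued polygon with $v$ in the polygon's interior.
Let $G \subset \Sigma$ be the union of the sides of all these polygons.
It is a finite graph, made of the curves where $\Sigma$ meets Voronoi polygons
and finitely many cuts within the cells.
We include the points where $\Sigma$ meets Voronoi edges among its vertices.
Then $\Sigma$ is a finite cell complex with $1$-skeleton $G$ and
one $2$-cell per site, and every $C_v$ is a subcomplex.

\section{Cells with a common point have a contractible union}
\label{unions}

The next lemma needs only that $\epsilon < 1$.

\begin{lemma}
\label{lem:hull}
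For every site $v$, the convex hull $\conv C_v$ avoids $M$, and
$\pi(\conv C_v)$ contains no site except $v$.
\end{lemma}

\begin{proof}
Let $m \in M$.
Every $x \in C_v$ satisfies $|xv| < \lfs(x) \leq |xm|$.
The points closer to $v$ than to $m$ form an open halfspace, which
therefore includes $\conv C_v$ but does not contain $m$.

Now let $z \in \conv C_v$.
As $\Vor\,v$ is convex, $z \in \Vor\,v$.
So no other site is strictly closer to $z$ than $v$ is, and
no other site can be the unique nearest point $\pi(z)$.
\end{proof}

Recall that a \emph{retraction} of a space onto a subset is
a continuous map to the subset that fixes each of its points, and that
a retract of a contractible space is contractible.

\begin{lemma}
\label{lem:union}
Let $W$ be a nonempty set of sites whose restricted Voronoi cells have
a common point $x$.
Then $X = \bigcup_{w \in W} C_w$ is contractible.
\end{lemma}

\begin{proof}
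The set $H = \bigcup_{w \in W} \conv C_w$ is star-shaped about $x$,
hence contractible.
We retract $H$ onto $X$ by composing three continuous maps,
each the identity on $X$:
\[
H \longrightarrow \Sigma \setminus (V \setminus W)
  \longrightarrow X \cup G \longrightarrow X.
\]
The first map is $\pi$.
By Lemma~\ref{lem:hull} and (F1), it is defined and continuous on $H$, and
it misses the sites in $V \setminus W$.

The second map acts on each punctured cell $C_u \setminus \{ u \}$,
$u \in V \setminus W$, by projecting its polygon radially from $u$
onto the polygon's sides.
These projections fix $G$, so they respect the gluings and
agree with each other and with the identity on $X$.

The third map sends every vertex of $G$ not in $X$ to $x$.
It sends every edge of $G$ not in $X$ to a path in $X$ that
joins the images of its endpoints.
Such paths exist because $X$ is a union of connected surfaces that contain $x$.
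\end{proof}

\section{The restricted Delaunay triangulation has the topology of $\Sigma$}
\label{main}

\begin{theorem}
\label{thm:main}
Let $V$ be a finite $\epsilon$-sample of a smooth, closed surface
$\Sigma \subset \R^3$, where
$\epsilon < \sqrt{2 - \sqrt{2}} \approx 0.765367$.
If no Voronoi vertex lies on $\Sigma$, then
$|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$.
\end{theorem}

\begin{proof}
Let $F$ be a Voronoi face that meets $\Sigma$, and let $f = \Sigma \cap F$.
By (F4) and Lemma~\ref{lem:manifold},
it suffices to show that the manifold $f$ is a ball.
Let $\chi$ denote the Euler characteristic.
Every union in Lemma~\ref{lem:union} has $\chi = 1$, so
any two cells that meet satisfy
\[
\chi(C_u \cap C_v) = \chi(C_u) + \chi(C_v) - \chi(C_u \cup C_v) = 1.
\]

If $F$ is a cell, then $f$ is contractible by Lemma~\ref{lem:union}, so
it is a closed disk by~(F3).

If $F$ is a polygon, then $f = C_u \cap C_v$ for two sites $u$ and $v$, so
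$\chi(f) = 1$.
As a compact $1$-manifold in the circle that bounds the disk $C_u$,
$f$ is either that circle or a union of disjoint arcs.
A circle has $\chi = 0$ and $k$ arcs have $\chi = k$, so $f$ is one arc.

If $F$ is an edge, choose three sites $u$, $v$, and $w$ whose
Voronoi cells include $F$.
The points equidistant from them form the line through $F$, so
$f = C_u \cap C_v \cap C_w$.
By inclusion--exclusion,
\[
1 = \chi(C_u \cup C_v \cup C_w) = 3 - 3 + \chi(f).
\]
Hence the finite set $f$ is one point.
\end{proof}

\begin{corollary}
\label{cor:shewchuk}
Let $V$ be a finite $0.3245$-sample or a finite $0.4132$-Voronoi sample of
$\Sigma$.
If no Voronoi vertex lies on $\Sigma$, then
$|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$.
\end{corollary}

\begin{proof}
The first case is immediate.
In the second, every $x \in C_v$ satisfies
$|vx| \leq 0.4132 \, \lfs(v) \leq 0.4132 \, (\lfs(x) + |vx|)$.
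Hence $|vx| \leq 0.705 \, \lfs(x)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Coarser Voronoi samples and star-shaped cells}
\label{extra}

The proof of the homeomorphism theorems is complete.
This section records two by-products.
The first is that homeomorphism holds for Voronoi samples up to the constant
that Shewchuk obtains for the cells alone.

\begin{theorem}
\label{thm:voronoi}
Let $V$ be a finite $\epsilon$-Voronoi sample of $\Sigma$, where
$\epsilon < \xi = \sqrt{(\sqrt{5} - 1) / 2} \approx 0.786151$.
If no Voronoi vertex lies on $\Sigma$, then
$|\Del|_\Sigma V|$ is homeomorphic to $\Sigma$.
\end{theorem}

\begin{proof}
We used the sampling condition only to keep $\conv C_v$ away from $M$ and
to apply Lemma~\ref{lem:tangent} to a site $v$ and a point $x \in C_v$.
Here $\conv C_v$ lies in $B(v, \lfs(v))$, which avoids $M$.
The conclusion of Lemma~\ref{lem:tangent} follows from
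Shewchuk's first lemma~\cite[Lemma~1]{shewchuk26},
whose argument we adapt as follows.

Scale so that $\lfs(v) = 1$.
Let $r = |vx|$, $c = v + n_v$, $c' = v - n_v$, and $b = \sqrt{1 - r^2}$.
As $r < \xi$, we have $b > r^2$.
Exchange inside and outside if necessary so that $n_x \cdot (v - x) \leq 0$.
Then $\| x - s n_x - v \|^2 \leq r^2 + s^2 < 1$ for $0 \leq s < b$.
By (F2), the balls $B(x - b n_x, b)$, $B(c, 1)$, and $B(c', 1)$ are empty.
From $|cx|^2 + |c'x|^2 = 2 + 2 r^2$ and $|c'x| \geq 1$ we get
$|cx|^2 \leq 1 + 2 r^2$.
The first two balls are on opposite sides of $\Sigma$, so
\[
(1 + b)^2 \leq \| c - x + b n_x \|^2
\leq 1 + 2 r^2 + 2 b \, n_x \cdot (c - x) + b^2.
\]
Thus $b \, n_x \cdot (c - x) \geq b - r^2 > 0$, and
$n_x \cdot (c' - x) = 2 \, n_x \cdot (v - x) - n_x \cdot (c - x) < 0$.
This is~\eqref{eq:sides}, and
the proof of Lemma~\ref{lem:tangent} ends as before.
\end{proof}

The second is the star-shaped property, which Shewchuk proves for
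$0.44$-samples and $0.786$-Voronoi samples, and Khoury for $2/3$-samples.
Their reasoning now extends to $0.765$-samples.

\begin{proposition}
Under the sampling condition of Theorem~\ref{thm:main} or~\ref{thm:voronoi},
the orthogonal projection $\varphi$ onto $T_v\Sigma$ maps $C_v$
homeomorphically onto a set that is star-shaped about $v$.
\end{proposition}

\begin{proof}
By~\eqref{eq:sides}, $n_x \cdot n_v > 0$ for every $x \in C_v$.
So within the convex set $\Vor\,v$, a line with direction $n_v$ can meet
$\Sigma$ only by crossing from inside to outside, and hence at most once.
Thus $\varphi$ is injective on the compact set $C_v$, and
is a homeomorphism onto its image.

Moreover, $\varphi$ is a chart for $\Sigma$ near each $x \in C_v$.
Lift the segment from $\varphi(x)$ to $v$ through this chart.
As $\varphi(t) = v$, the lift leaves $x$ with velocity $t - x$, so
it initially stays in $C_v$, as in the proof of Lemma~\ref{lem:connected}.
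Hence from each of its points other than $v$, the set $\varphi(C_v)$ includes
an initial piece of the segment to $v$.
Being closed, it includes the whole segment.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amenta99}
N.~Amenta and M.~Bern.
Surface reconstruction by Voronoi filtering.
\emph{Discrete \& Computational Geometry} 22:481--504, 1999.

\bibitem{amenta02}
N.~Amenta, S.~Choi, T.~K. Dey, and N.~Leekha.
A simple algorithm for homeomorphic surface reconstruction.
\emph{International Journal of Computational Geometry and Applications}
12:125--141, 2002.

\bibitem{bjerkevik22}
H.~B. Bjerkevik.
Tighter bounds for reconstruction from $\epsilon$-samples.
\emph{Symposium on Computational Geometry}, 2022. arXiv:2112.03656.

\bibitem{bjorner99}
A.~Bj\"{o}rner, M.~Las Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler.
\emph{Oriented Matroids}, second edition.
Cambridge University Press, 1999.

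\bibitem{cheng12}
S.-W. Cheng, T.~K. Dey, and J.~R. Shewchuk.
\emph{Delaunay Mesh Generation}.
CRC Press, 2012.

\bibitem{dey07}
T.~K. Dey.
\emph{Curve and Surface Reconstruction: Algorithms with Mathematical Analysis}.
Cambridge University Press, 2007.

\bibitem{dyer07}
R.~Dyer, H.~Zhang, and T.~M\"{o}ller.
Voronoi--Delaunay duality and Delaunay meshes.
\emph{ACM Symposium on Solid and Physical Modeling}, 2007.

\bibitem{dyer08}
R.~Dyer, H.~Zhang, and T.~M\"{o}ller.
Surface sampling and the intrinsic Voronoi diagram.
\emph{Computer Graphics Forum} 27(5):1393--1402, 2008.

\bibitem{edelsbrunner97}
H.~Edelsbrunner and N.~R. Shah.
Triangulating topological spaces.
\emph{International Journal of Computational Geometry and Applications}
7:365--378, 1997.

\bibitem{federer59}
H.~Federer.
Curvature measures.
\emph{Transactions of the American Mathematical Society} 93:418--491, 1959.

\bibitem{khoury26}
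M.~Khoury.
Improved sampling bounds for restricted Delaunay triangulations via
sphere sections.
arXiv:2612.03191, 2026.

\bibitem{khoury19}
M.~Khoury and J.~R. Shewchuk.
Approximation bounds for interpolation and normals on triangulated surfaces
and manifolds.
arXiv:1911.03424, 2019.

\bibitem{lieutier24}
A.~Lieutier and M.~Wintraecken.
Manifolds of positive reach, differentiability, tangent variation, and
attaining the reach.
arXiv:2412.04906, 2024.

\bibitem{massey67}
W.~S. Massey.
\emph{Algebraic Topology: An Introduction}.
Harcourt, Brace \& World, 1967.

\bibitem{shewchuk26}
J.~R. Shewchuk.
Better sampling bounds for restricted Delaunay triangulations and
a star-shaped property for restricted Voronoi cells.
\emph{Symposium on Computational Geometry}, LIPIcs 367, article 90, 2026.
Full version: arXiv:2603.19826.

\end{thebibliography}

\end{document}
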